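# The regularity functions of squarefree powers of edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any finite simple graph. We prove that the regularity of the squarefree powers $I(G)^{[k]}$ increases by one or two at each step, and we determine all sequences that occur as their regularity functions. In particular, if one squarefree power has a linear resolution, then so do all higher ones. We also prove that $\operatorname{reg} I(G)^{[k]}=\operatorname{aim}(G,k)+k$ for every weakly chordal graph. This contains the conjecture of Chau, Das, Roy and Saha on chordal graphs.

## 1. Introduction

Let $G$ be a finite simple graph on the vertex set $V$, with matching number $\nu(G)$, and let $K$ be any field. The $k$th *squarefree power* $I(G)^{[k]}\subseteq K[x_v:v\in V]$ is generated by the monomials $\prod_{v\in V(M)}x_v$, where $M$ runs over the matchings with $k$ edges. For $k\ge1$ write
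$$\rho_k=\rho_k(G)=\operatorname{reg} I(G)^{[k]},$$
with $\rho_k=-\infty$ for $k>\nu(G)$.

For a matching $M$, let $\kappa(M)$ be the number of components of the induced subgraph $G[V(M)]$. Call $M$ *$k$-admissible* if $|M|-\kappa(M)\le k-1$. Let $\operatorname{aim}(G,k)$ be the largest size of a $k$-admissible matching. This is the invariant of [CDRS], which for forests was introduced in [EH].

### Known results

For arbitrary graphs and $1\le k\le\nu(G)$, the following was known.

- Bigdeli, Herzog and Zaare-Nahandi [BHZ] proved that the last nonzero squarefree power has linear quotients. Hence $\rho_{\nu(G)}=2\nu(G)$.
- Erey, Herzog, Hibi and Saeedi Madani [EHHM] asked whether $\rho_k\le\nu(G)+k$. Hibi and Seyed Fakhari [HS] proved this bound.
- Chau, Das, Roy and Saha [CDRS] proved $\rho_k\ge\operatorname{aim}(G,k)+k$.
- If $I(G)^{[k]}$ has linear first syzygies, then so does $I(G)^{[k+1]}$ [EHHM].

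For forests, Erey and Hibi [EH] proved that a linear resolution passes from each squarefree power to the next. They conjectured $\rho_k=\operatorname{aim}(G,k)+k$ for forests, and Crupi, Ficarra and Lax [CFL] proved it. In [CDRS] this formula was extended to block graphs, and to Cohen–Macaulay chordal graphs when $k=2$. It was conjectured there for all chordal graphs.

### New results

**Theorem A.** *For every graph $G$ and every $1\le k<\nu(G)$,*
$$\operatorname{reg} I(G)^{[k]}+1\ \le\ \operatorname{reg} I(G)^{[k+1]}\ \le\ \operatorname{reg} I(G)^{[k]}+2 .$$
*In particular, if $I(G)^{[k]}$ has a linear resolution, then so does $I(G)^{[k+1]}$.*

Our proof also recovers $\rho_{\nu(G)}=2\nu(G)$. Thus, for $1\le k\le\nu(G)$,
$$\operatorname{reg} I(G)+k-1\ \le\ \rho_k\ \le\ \min\{\operatorname{reg} I(G)+2k-2,\ \nu(G)+k\}.\tag{1}$$
There are no further restrictions on the sequence $(\rho_k)$.

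**Theorem B.** *An integer sequence $(r_1,\dots,r_n)$ equals $(\rho_1(G),\dots,\rho_n(G))$ for some graph with $\nu(G)=n$ if and only if $r_n=2n$ and $r_{k+1}-r_k\in\{1,2\}$ for all $k<n$. Each of these $2^{n-1}$ sequences is attained by a chordal graph.*

A graph is *weakly chordal* if neither it nor its complement has an induced cycle of length at least five. Chordal graphs, their complements, and chordal bipartite graphs are weakly chordal.

**Theorem C.** *If $G$ is weakly chordal, then*
$$\operatorname{reg} I(G)^{[k]}=\operatorname{aim}(G,k)+k\qquad(1\le k\le\nu(G)).$$
*In particular, the conjecture of Chau, Das, Roy and Saha is true.*

The case $k=1$ of Theorem C is due to Woodroofe [W]. Some hypothesis is necessary: the formula fails for $C_5$ with $k=1$, and for $C_7$ with $k=2$ (see the Betti table in [EHHM, §3]).

Section 7 extends Theorem A to all bounded powers, including ordinary powers. We do not address the normalized depth conjecture, which is the other subject of [CFL].

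### Method

We enlarge the class of squarefree powers to a class of set families that we call *cells*. The Gallai–Edmonds theorem shows that natural subfamilies of a cell split into cells, which makes induction possible. The central result, Theorem 4.5, says that the relevant cells of level $k$ have no cohomology above degree $\rho_k$.

Structural matching theory has been applied to ordinary powers before, for instance in [MMV, LT]. The edge deletion in Section 5 follows the use of two-pairs in [SS, BDS].

## 2. Families of sets

For $E\subseteq V$ put $\nu(E)=\nu(G[E])$, $E+v=E\cup\{v\}$ and $E-v=E\setminus\{v\}$. We write $N(v)$ for the neighbourhood of $v$, and $N[X]$ for $X$ together with all its neighbours. Let
$$D(E)=\{v\in E:\nu(E-v)=\nu(E)\}.$$
For $v\notin E$ we clearly have
$$\nu(E+v)=\nu(E)\iff N(v)\cap D(E)=\emptyset.\tag{2}$$

A family $\mathcal F$ of subsets of $V$ is *convex* if $E\subseteq E'\subseteq E''$ and $E,E''\in\mathcal F$ imply $E'\in\mathcal F$. Let $\epsilon_E$ denote the monomial basis of the exterior algebra on $\{\epsilon_v:v\in V\}$. For convex $\mathcal F$, let $C(\mathcal F)$ be the cochain complex over $K$ with basis $\epsilon_E$ ($E\in\mathcal F$), where $\deg\epsilon_E=|E|$, and differential
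$$\epsilon_E\longmapsto\sum_{v\notin E,\ E+v\in\mathcal F}\epsilon_v\wedge\epsilon_E .$$
Write $H^j(\mathcal F)$ for its cohomology. Put $\operatorname{top}\mathcal F=\max\{j:H^j(\mathcal F)\ne0\}$, with $\max\emptyset=-\infty$. We use the following standard facts freely.

- If $\mathcal F'$ is down-closed in $\mathcal F$, there is an exact sequence
$$0\to C(\mathcal F\setminus\mathcal F')\to C(\mathcal F)\to C(\mathcal F')\to0 .$$
- If $\mathcal F$ is a disjoint union of down-closed subfamilies, then $C(\mathcal F)$ is the direct sum of their complexes.
- If $X$ is disjoint from all members of $\mathcal F$, put $X*\mathcal F=\{X\cup E:E\in\mathcal F\}$. Then $H^{j+|X|}(X*\mathcal F)\cong H^j(\mathcal F)$.
- If $\mathcal F$ is a *cone*, meaning that it is closed under adding and removing a fixed vertex, then its cohomology vanishes.

For $T\subseteq V$ set
$$\mathcal J_k(T)=\{E\subseteq T:\nu(E)\ge k\},\qquad \mathcal N_k(T)=\{E\subseteq T:\nu(E)=k\}.$$
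Up to signs of basis elements, $C(\mathcal J_k(T))$ is the part of the Koszul complex of $I(G)^{[k]}$ in the squarefree multidegree $T$. So $\dim H^j(\mathcal J_k(T))=\beta_{|T|-j,T}(I(G)^{[k]})$, a form of Hochster's formula. All Betti numbers of a squarefree ideal lie in squarefree multidegrees. Hence
$$\rho_k(G)=\max_{T\subseteq V}\operatorname{top}\mathcal J_k(T).\tag{3}$$
In particular, $\rho_k(G-v)\le\rho_k(G)$.

## 3. Cells

Let $U,A,W\subseteq V$ be pairwise disjoint. Assume that $G[U]$ has a perfect matching and that no edge joins $U$ to $W$. For $k\ge0$ put
$$u=|U|/2,\qquad m=k-u-|A| .$$
The *cell of level $k$* with these data is the convex family
$$\mathcal C_k(U,A,W)=\{E\subseteq U\cup A\cup W:\ \nu(E)\ge k,\ \nu(E\cap W)\le m\}.$$
A cell is always considered together with its data. It is *anchored* if $U\cup A\neq\emptyset$. The remaining cells are the families $\mathcal C_k(\emptyset,\emptyset,W)=\mathcal N_k(W)$.

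Every cell of level $k$ is down-closed in $\mathcal J_k(V)$. Therefore **the complex of a disjoint union of cells of the same level is the direct sum of their complexes.**

**Lemma 3.1.** *Let $E\in\mathcal C_k(U,A,W)$ and $F=E\cap W$.*

*(a) We have $E=U\cup A\cup F$, $\nu(E)=k$ and $\nu(F)=m$. The graph $G[A\cup F]$ has a matching consisting of $m$ edges inside $F$ and $|A|$ edges from $A$ to $F$.*

*(b) Let $X\subseteq U\cup A$. Let $Z$ be a set of vertices outside $U\cup A\cup W$ with no neighbours in $W$. Then*
$$\nu((E\setminus X)\cup Z)=\nu((U\setminus X)\cup Z)+|A\setminus X|+m .$$
*In particular, this number does not depend on $E$, and $D(E)\subseteq W$.*

*Proof.* A matching of $G[E]$ has at most $u$ edges inside $U$, at most $|A|$ edges meeting $A$, at most $m$ edges inside $F$, and no other edges. Since $\nu(E)\ge u+|A|+m$, a maximum matching attains all three bounds. This proves (a).

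In (b), the same count gives "$\le$". For "$\ge$", delete from the matching in (a) the edges meeting $X$, and add a maximum matching of $(U\setminus X)\cup Z$. Taking $|X|=1$ and $Z=\emptyset$ shows $D(E)\subseteq W$. ∎

We need the following part of the Gallai–Edmonds theorem [LP, §3.2].

> Let $Y$ be the vertex set of a component of $G[D(E)]$. Then $G[Y-y]$ has a perfect matching for every $y\in Y$. Moreover, let $A\subseteq E\setminus D(E)$ consist of vertices having a neighbour in $D(E)$. Then $\nu(E\setminus A)=\nu(E)-|A|$.

The second statement is usually given for the set of all such vertices. It passes to subsets because deleting a vertex lowers $\nu$ by at most one.

**Lemma 3.2 (decomposition).** *Let $\mathcal C=\mathcal C_k(U,A,W)$ and $B\subseteq W$. The family*
$$\mathcal C[B]=\{E\in\mathcal C: D(E)\cap B=\emptyset\}$$
*is a disjoint union of nonempty cells $\mathcal C_k(U',A',W')$, each satisfying*
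$$U\subseteq U',\qquad U\cup A\subseteq U'\cup A'\subseteq U\cup A\cup W,\qquad W'=W\setminus(B\cup N[U']).$$

We call these cells the *parts* of $\mathcal C[B]$.

*Proof.* Add to $G$ a new vertex $z$ adjacent exactly to $U\cup A\cup B$. Let $E\in\mathcal C[B]$. By Lemma 3.1(b) and (2), $\nu(E+z)=k$. Thus $z\in D(E+z)$.

Let $Y$ be the component of $z$ in the graph induced on $D(E+z)$. Put $U'=Y-z$. Let $A'$ be the set of vertices of $E\setminus U'$ having a neighbour in $Y$, and define $W'$ as in the statement.

By Lemma 3.1(a), some maximum matching of $E$ contains a perfect matching of $U$. If $xx'$ is one of its edges inside $U$, replacing it by $zx'$ shows that $x\in D(E+z)$. Hence $U\subseteq U'$. Since $z$ is adjacent to $A\cup B$, we also have $A\subseteq U'\cup A'$, and $E$ is the disjoint union of $U'$, $A'$ and $E\cap W'$.

By Gallai–Edmonds, $G[U']$ has a perfect matching, say with $u'$ edges. No edge joins $Y$ to $W'$, so the same theorem gives
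$$k-|A'|=\nu((E+z)\setminus A')=u'+\nu(E\cap W').$$
Therefore $E$ belongs to $\mathcal C'=\mathcal C_k(U',A',W')$.

It remains to show that every $E'\in\mathcal C'$ lies in $\mathcal C[B]$ and produces the same triple $(U',A',W')$. Apply Lemma 3.1(b) to $\mathcal C'$ with $X=U\cup A$. It gives $\nu(E'\cap W)=\nu(E\cap W)=m$, and also $D(E')\subseteq W'$. So $E'\in\mathcal C[B]$, and $\nu(E'+z)=k$.

For $y\in Y$, combine a perfect matching of $Y-y$ with the matching that Lemma 3.1(a) provides for $E'\in\mathcal C'$. This shows $y\in D(E'+z)$. For $a\in A'$ we have
$$\nu((E'+z)-a)\le u'+(|A'|-1)+\nu(E'\cap W')=k-1,$$
so $a\notin D(E'+z)$. Finally, $Y$ is connected, and $A'$ is exactly the set of vertices of $E'\setminus U'$ with a neighbour in $Y$. Thus $Y$ is the component of $z$ in $D(E'+z)$, and $E'$ produces the same triple. ∎

The next lemma filters a cell according to the role of one vertex.

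**Lemma 3.3.** *Let $\mathcal C=\mathcal C_k(U,A,W)$ and $v\in W$. Define*
$$\begin{aligned}
\mathcal C^1&=\{E\in\mathcal C:\nu((E\cap W)-v)<m\}, &\quad \mathcal C^2&=\{E\in\mathcal C:\nu(E-v)<k\},\\
\mathcal C^3&=\{E\in\mathcal C:\nu((E\cap W)+v)\le m\}, & \mathcal C^4&=\{E\in\mathcal C:\nu(E+v)\le k\},
\end{aligned}$$
*and $\mathcal D=\{E\in\mathcal C^3:v\notin E\}$. Then $\mathcal C^1\subseteq\mathcal C^2\subseteq\mathcal C^3\subseteq\mathcal C^4$ are down-closed in $\mathcal C$, and the following hold.*

*(a) $\mathcal C^1=\mathcal C_k(U,A+v,W-v)$ and $\{v\}*(\mathcal C\setminus\mathcal C^4)=\mathcal C_{k+1}(U,A+v,W-v)$.*

*(b) The families $\mathcal C^2$ and $\mathcal C^2\setminus\mathcal C^1$ are unions of parts of $\mathcal C[\{v\}]$.*

*(c) The families $\mathcal D$ and $\mathcal C^4\setminus\mathcal C^3$ are unions of parts of $\mathcal C_k(U,A,W-v)[N(v)\cap W]$.*

*(d) The family $\mathcal C^3\setminus\mathcal C^2=\mathcal D\sqcup(\{v\}*\mathcal D)$ is a cone. The members of $\mathcal C$ containing $v$ form $\mathcal C^2\sqcup(\{v\}*\mathcal D)$.*

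*Proof.* The four families are down-closed because $\nu$ is monotone. For $E\in\mathcal C$, we have $E\in\mathcal C^2$ if and only if $E-v\notin\mathcal C$. Likewise, $E\in\mathcal C^3$ if and only if $E+v\in\mathcal C$. This gives (d). With Lemma 3.1(a) it also gives the inclusions. Statement (a) follows from the definitions and Lemma 3.1(a).

(b) The family $\mathcal C^2$ consists of the members of $\mathcal C[\{v\}]$ that contain $v$. Each part has $v\notin W'$, so either all or none of its members contain $v$. In the first case, $\nu((E\cap W)-v)$ is constant on the part, by Lemma 3.1(b) with $X=(U\cup A)+v$.

(c) By (2) and the inclusion $D(E)\subseteq W$, the members of $\mathcal C^4$ avoiding $v$ form $\mathcal C_k(U,A,W-v)[N(v)\cap W]$. This family is $\mathcal D\sqcup(\mathcal C^4\setminus\mathcal C^3)$. On each of its parts, $\nu((E\cap W)+v)$ is constant, by Lemma 3.1(b) with $X=U\cup A$ and $Z=\{v\}$. ∎

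All parts in (b) and (c) have $W'\subseteq W-v$. They are anchored whenever $\mathcal C$ is.

## 4. Proof of Theorem A

For $k\ge1$ define
$$\mu_k=\mu_k(G)=\max\{\operatorname{top}\mathcal C:\mathcal C\text{ an anchored cell of level }k\}.$$
If $a\in T$, the complement of $\mathcal C_k(\emptyset,\{a\},T-a)$ in $\mathcal J_k(T)$ is the cone $\{E\subseteq T:\nu(E-a)\ge k\}$. Therefore
$$H^j(\mathcal J_k(T))\cong H^j(\mathcal C_k(\emptyset,\{a\},T-a))\quad\text{for all }j.\tag{4}$$
By (3), $\rho_k\le\mu_k$. We now prove three estimates relating consecutive levels.

**Proposition 4.1.** $\mu_k\le\max\{2k,\ \mu_{k+1}-1\}$.

*Proof.* We prove the bound for every cell $\mathcal C=\mathcal C_k(U,A,W)$, by induction on $|W|$. If $W=\emptyset$ and $\mathcal C\ne\emptyset$, then Lemma 3.1(a) gives $A=\emptyset$ and $m=0$. So $\mathcal C=\{U\}$ has top $2k$.

Otherwise choose $v\in W$ and apply Lemma 3.3. The families $\mathcal C^2$ and $\mathcal C^4\setminus\mathcal C^3$ satisfy the bound by induction. The family $\mathcal C^3\setminus\mathcal C^2$ is a cone. Finally, $\operatorname{top}(\mathcal C\setminus\mathcal C^4)\le\mu_{k+1}-1$ by Lemma 3.3(a). ∎

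**Proposition 4.2.** $\mu_k\le\max\{\rho_k,\ \mu_{k+1}-2\}$.

*Proof.* Suppose that $j=\mu_k>\mu_{k+1}-2$. We show $j\le\rho_k$. Choose an anchored cell $\mathcal C_k(U,A,W)$ with $H^j\ne0$.

First we reduce to $U=\emptyset$. If $b\in U$, consider the anchored cell $\mathcal C_k(\emptyset,A+b,W\cup(U-b))$. By Lemma 3.1(a), its members satisfy
$$\nu(E\cap W)+\nu(E\cap(U-b))=m+u-1 .$$
Both summands are monotone in $E$, so comparable members have the same value of $\nu(E\cap W)$. The complex of this cell is therefore a direct sum indexed by that value. The summand with value $m$ is the complex of $\mathcal C_k(U,A,W)$. Hence the new cell also has $H^j\neq0$.

Among the anchored cells $\mathcal C_k(\emptyset,A,W)$ with $H^j\neq0$, choose one with $|A|$ minimal. If $|A|=1$, then $j\le\rho_k$ by (4).

Suppose $|A|\ge2$, and pick $v\in A$. Our cell is the subfamily $\mathcal C^1$ of the anchored cell $\mathcal C=\mathcal C_k(\emptyset,A-v,W+v)$. By Lemma 3.3:

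- $\mathcal C^2\setminus\mathcal C^1$ and $\mathcal C^4\setminus\mathcal C^3$ have top at most $\mu_k=j$;
- $\mathcal C^3\setminus\mathcal C^2$ is a cone;
- $\mathcal C\setminus\mathcal C^4$ has top at most $\mu_{k+1}-1\le j$.

Hence $H^{j+1}(\mathcal C\setminus\mathcal C^1)=0$, and $H^j(\mathcal C)\to H^j(\mathcal C^1)$ is surjective. So $H^j(\mathcal C)\ne0$, contradicting the minimality of $|A|$. ∎

For the third estimate we must control the effect of forcing a set of vertices to be present. Write $\mathcal F_{\supseteq X}=\{E\in\mathcal F:E\supseteq X\}$.

**Lemma 4.3.** *Let $\mathcal C=\mathcal C_k(U,A,W)$ and $X\subseteq V$, and suppose $H^j(\mathcal C_{\supseteq X})\ne0$. Then there are an independent set $P\subseteq X\cap W$ and a cell $\mathcal C'=\mathcal C_k(U',A',W')$ such that*
$$X\setminus P\subseteq U'\cup A',\qquad U'\cup A'\cup W'\subseteq(U\cup A\cup W)\setminus P,\qquad H^{j-|P|}(\mathcal C')\ne0 .$$

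*Proof.* We use induction on $|W|$. The family $\mathcal C_{\supseteq X}$ is nonempty, so $X\subseteq U\cup A\cup W$. If $X\cap W=\emptyset$, then $\mathcal C_{\supseteq X}=\mathcal C$, and we take $P=\emptyset$ and $\mathcal C'=\mathcal C$.

Otherwise choose $v\in X\cap W$. By Lemma 3.3(d), either $H^j((\mathcal C^2)_{\supseteq X})\ne0$ or $H^{j-1}(\mathcal D_{\supseteq X-v})\neq0$.

In the first case, some part $\mathcal C''\subseteq\mathcal C^2$ has $H^j(\mathcal C''_{\supseteq X})\ne0$. Apply the induction hypothesis to $\mathcal C''$ and $X$.

In the second case, some part $\mathcal C''=\mathcal C_k(U'',A'',W'')\subseteq\mathcal D$ has $H^{j-1}(\mathcal C''_{\supseteq X-v})\neq0$. Here $v\notin U''\cup A''\cup W''$, and $v$ has no neighbour in $W''$. The induction hypothesis for $\mathcal C''$ and $X-v$ gives a cell $\mathcal C'$ and an independent set $P''\subseteq W''$. Take $P=P''+v$. ∎

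**Proposition 4.4.** *For $k\ge1$,*
$$\rho_{k+1}(G)\le\max\Big\{\mu_k(G)+1,\ \max_{v\in V}\mu_k(G-v)+2\Big\}.$$

*Proof.* Suppose $H^{j+1}(\mathcal J_{k+1}(T))\ne0$, and put $\mathcal N=\mathcal N_k(T)$. Consider the exact sequence
$$0\to C(\mathcal J_{k+1}(T))\to C(\mathcal J_k(T))\to C(\mathcal N)\to0 .$$
If $H^{j+1}(\mathcal J_k(T))\ne0$, then $j+1\le\mu_k(G)$ and we are done. So assume $H^j(\mathcal N)\neq0$.

For $p\ge1$ let
$$L_p=\bigoplus_{\Sigma}C(\mathcal N_{\supseteq V(\Sigma)}),$$
where $\Sigma$ runs over all sets of $p$ edges of $G[T]$. The signed inclusions give a finite Taylor-type sequence of complexes
$$\cdots\to L_2\to L_1\to C(\mathcal N)\to0 .$$
Its component at $\epsilon_E$ is the augmented chain complex of the simplex on the edge set of $G[E]$. This edge set is nonempty because $k\ge1$, so the sequence is exact. Splitting it into short exact sequences, we find $p\ge1$ and a set $\Sigma$ of $p$ edges such that
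$$H^{j+p-1}(\mathcal N_{\supseteq X})\ne0,\qquad X=V(\Sigma).$$

Apply Lemma 4.3 to obtain $P$ and $\mathcal C'$. Since $X$ is a union of $p$ edges and $P$ is independent, we have $|P|\le p$ and $X\setminus P\ne\emptyset$. So $\mathcal C'$ is anchored, and $j+p-1-|P|\le\operatorname{top}\mathcal C'$.

If $P=\emptyset$, this gives $j\le\mu_k(G)$. If $v\in P$, then $\mathcal C'$ is a cell of $G-v$, and $j-1\le\mu_k(G-v)$. In both cases $j+1$ satisfies the stated bound. ∎

The following result contains Theorem A.

**Theorem 4.5.** *For every graph $G$ and every $k\ge1$ we have $\mu_k=\rho_k$. If $G$ has an edge, then $\rho_{\nu(G)}=2\nu(G)$, and $\rho_k+1\le\rho_{k+1}\le\rho_k+2$ for $1\le k<\nu(G)$.*

*Proof.* We prove $\mu_k=\rho_k$ and $\rho_{k+1}\le\rho_k+2$ together. We use induction on $|V|$ and, for fixed $G$, descending induction on $k$. For $k>\nu(G)$ all terms are $-\infty$.

Let $k\le\nu(G)$. Since $\mu_{k+1}=\rho_{k+1}$, Proposition 4.2 gives
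$$\mu_k\le\max\{\rho_k,\ \rho_{k+1}-2\}.\tag{5}$$
By induction on $|V|$, we have $\mu_k(G-v)=\rho_k(G-v)\le\rho_k$ for all $v$. Proposition 4.4 and (5) now give
$$\rho_{k+1}\le\max\{\mu_k+1,\ \rho_k+2\}\le\max\{\rho_{k+1}-1,\ \rho_k+2\}.$$
Hence $\rho_{k+1}\le\rho_k+2$. Substituting in (5) gives $\mu_k\le\rho_k$, which completes the induction.

Proposition 4.1 now reads $\rho_k\le\max\{2k,\rho_{k+1}-1\}$. For $k=\nu(G)$ it gives $\rho_k=2k$. For $k<\nu(G)$ we have $\rho_{k+1}\ge2k+2$, so it gives $\rho_k\le\rho_{k+1}-1$. ∎

## 5. Proof of Theorem C

### The lower bound

The inequality $\rho_k\ge\operatorname{aim}(G,k)+k$ for $1\le k\le\nu(G)$ holds for all graphs and is due to [CDRS]. We include a short derivation.

Let $M$ be a nonempty $k$-admissible matching with $t$ edges. Let $T_1,\dots,T_c$ be the vertex sets of the components of $G[V(M)]$, and write $|T_i|=2t_i$. Put $l=t-c+1$, so that $1\le l\le k$.

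Consider the anchored cell $\mathcal C_l(T_1,\emptyset,T_2\cup\dots\cup T_c)$. On it, the numbers $\nu(E\cap T_i)$ are monotone and have constant sum. So the members with $\nu(E\cap T_i)=t_i-1$ for all $i\ge2$ span a direct summand of its complex. This summand is $\bigotimes_{i\ge2}C(\mathcal N_{t_i-1}(T_i))$, with degrees raised by $2t_1$.

The family $\mathcal N_{t_i-1}(T_i)$ contains every $T_i-v$ with $v\in T_i$, but not $T_i$. So every cochain of degree $2t_i-1$ is a cocycle. Exterior multiplication by $\sum_{v\in T_i}\epsilon_v$ is nonzero on these cocycles and kills the coboundaries. Hence $H^{2t_i-1}(\mathcal N_{t_i-1}(T_i))\ne0$.

By the Künneth formula, $\mu_l\ge2t-(c-1)=t+l$. Theorem 4.5 gives $\rho_k\ge\rho_l+(k-l)\ge t+k$.

### The upper bound

A *two-pair* is a pair of nonadjacent vertices such that every induced path between them has exactly two edges. Every weakly chordal graph that is not complete has a two-pair [HHM]. Joining a two-pair by an edge preserves weak chordality [SS].

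**Lemma 5.1.** *If $G$ is weakly chordal and has an edge, then it has an edge $e$ such that $G-e$ is weakly chordal and $e$ is not the middle edge of an induced path on four vertices.*

*Proof.* Let $\{b,b'\}$ be a two-pair of the complement of $G$, and put $e=bb'$. Then $G-e$ is weakly chordal. If $x,b,b',x'$ were an induced path of $G$, then $b,x',x,b'$ would be an induced path with three edges in the complement. ∎

To make the induction work, we allow pendant edges to be attached to a weakly chordal graph, and we require the matching to contain them. The resulting graph need not be weakly chordal.

**Proposition 5.2.** *Let $\Gamma$ be a graph on $V$. Let $\Pi=\{z_1y_1,\dots,z_py_p\}$, $p\ge0$, be an induced matching of $\Gamma$ in which every $y_i$ has degree one in $\Gamma$. Assume that $\Gamma_0=\Gamma-V(\Pi)$ is weakly chordal. If $k\ge1$ and $H^j(\mathcal J_k(V))\ne0$, then $\Gamma$ has a $k$-admissible matching $M\supseteq\Pi$ with $|M|\ge j-k$.*

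Taking $\Gamma=G[T]$ and $\Pi=\emptyset$ and using (3) gives $\rho_k\le\operatorname{aim}(G,k)+k$. So the proposition completes the proof of Theorem C.

*Proof.* We use induction on the number of edges of $\Gamma_0$. If there are none, then $z_1,\dots,z_p$ cover all edges of $\Gamma$, and $\nu(\Gamma)=p$. By (1), $j\le p+k$. So $M=\Pi$ works.

Otherwise choose an edge $e=bb'$ of $\Gamma_0$ as in Lemma 5.1. The family
$$\mathcal F=\{E\subseteq V:\nu_\Gamma(E)\ge k>\nu_{\Gamma-e}(E)\}$$
is down-closed in $\mathcal J_k(V)$. Its complement is the family $\mathcal J_k(V)$ of the graph $\Gamma-e$.

Suppose first that this complement has $H^j\neq0$. By induction, $\Gamma-e$ has a $k$-admissible matching $M\supseteq\Pi$ with $|M|\ge j-k$. If $e$ joined two components of $(\Gamma-e)[V(M)]$, then $b$, $b'$ and their partners in $M$ would form an induced path with middle edge $e$. This path would lie in $\Gamma_0$, because $M\supseteq\Pi$. That contradicts the choice of $e$. So $M$ is also $k$-admissible in $\Gamma$.

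We may therefore assume $H^j(\mathcal F)\ne0$.

**Step 1. There is a cell $\mathcal C=\mathcal C_k(U,A,W)$ of $\Gamma$ such that**

(i) $H^j(\mathcal C)\ne0$;

(ii) $b,b'\in U$;

(iii) for every $i$, either $z_i\in U$ or $y_i\in W$.

Each $E\in\mathcal F$ has $\nu(E)=k$, and all its maximum matchings use $e$. So $\mathcal F\subseteq\mathcal N_k(V)[\{b,b'\}]$.

Let $\mathcal C_k(U,A,W)$ be a part of the latter family. Since $b,b'\notin W$, the matching in Lemma 3.1(a) does not use $e$. The count in that lemma then gives, for each member $E$ of the part,
$$\nu_{\Gamma-e}(E)=\nu_{\Gamma-e}(U)+|A|+m .$$
Hence $\mathcal F$ is a union of parts. Each of them has $b,b'\in U$, and so $W=V\setminus N[U]$. One of them satisfies (i).

If $z_i\notin U$, then $y_i\notin U$, since $U$ has a perfect matching. Thus $y_i\notin N[U]$, which proves (iii).

**Step 2. Choose a cell satisfying (i)–(iii) with $|W|$ minimal. Then $y_i\in W$ implies $z_i\in W$.**

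Suppose that $v=y_i\in W$ and $z_i\notin W$. Then $v$ has no neighbour in $W$. In Lemma 3.3 we therefore have $\mathcal C^3=\mathcal C$, and so $H^j(\mathcal C^2)\neq0$.

Thus some part $\mathcal C_k(U',A',W')$ of $\mathcal C[\{v\}]$ has $H^j\ne0$ and $v\in U'\cup A'$. By Lemma 3.1(a), every vertex of $A'$ has a neighbour in $W'\subseteq W$. Hence $v\in U'$, and $W'=W\setminus N[U']$ is smaller than $W$.

Since $U\subseteq U'$, this part satisfies (ii). If $z_h\notin U'$, then $y_h\in W$ and $y_h\notin N[U']$, so $y_h\in W'$. The part therefore satisfies (iii) as well, contradicting minimality.

Consequently, each edge $z_iy_i$ either lies inside $W$ or has $z_i\in U$. In the second case $y_i\notin W$, because it is adjacent to $U$. Also $y_i\notin A$, because it has no neighbour in $W$.

**Step 3. Replace $U$ by a pendant edge.**

Let $\Gamma'$ be obtained from $\Gamma[A\cup W]$ by adding a vertex $z$ adjacent to all of $A$, and a leaf $y$ at $z$. Let $\Pi'$ consist of $zy$ and the edges of $\Pi$ inside $W$. By Step 2, $\Pi'$ is an induced matching of pendant edges, and $\Gamma'-V(\Pi')$ is an induced subgraph of $\Gamma_0-\{b,b'\}$. So the induction hypothesis applies to $(\Gamma',\Pi')$. Put
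$$k'=k-u+1\ge1,\qquad j'=j-2u+2 .$$
We claim that $H^{j'}(\mathcal J_{k'}(V(\Gamma')))\ne0$.

By (4) with $a=y$, the family $\mathcal J_{k'}(V(\Gamma'))$ has the same cohomology as
$$\{E:\nu(E)\ge k'>\nu(E-y)\}=\{z,y\}*\mathcal Q,\qquad\text{where }\mathcal Q=\mathcal N_{k-u}(A\cup W)[A].$$
The equality follows from (2).

The cell $\mathcal C_{k-u}(\emptyset,A,W)$ consists of the members $E\in\mathcal Q$ with $A\subseteq E$ and $\nu(E\setminus A)=m$. By Lemma 3.1, this condition holds for all or none of the members of each part of $\mathcal Q$. So the complex of this cell is a direct summand of $C(\mathcal Q)$.

By Lemma 3.1(a), $\mathcal C=U*\mathcal C_{k-u}(\emptyset,A,W)$. Hence $H^{j-2u}(\mathcal Q)\ne0$, which proves the claim. By induction, $\Gamma'$ has a $k'$-admissible matching $M'\supseteq\Pi'$ with $|M'|\ge j'-k'$.

**Step 4. Return to $\Gamma$.**

Take a perfect matching of $U$. For each $z_i\in U$, replace the edge at $z_i$ by $z_iy_i$. The $z_i$ are pairwise nonadjacent, so the result is a matching $M_U$ with $u\ge1$ edges. Its vertices lie outside $A\cup W$ and have no neighbours in $W$. Put
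$$M=(M'\setminus\{zy\})\cup M_U .$$
This is a matching of $\Gamma$ containing $\Pi$, and $|M|=|M'|+u-1\ge j-k$.

The components of $\Gamma'[V(M')]$ that do not contain $z$ lie inside $W$. They remain components of $\Gamma[V(M)]$, and $M_U$ contributes at least one more. So $\kappa(M)\ge\kappa(M')$, and
$$|M|-\kappa(M)\le(k'-1)+(u-1)=k-1 .$$
Thus $M$ is $k$-admissible. ∎

## 6. Proof of Theorem B

The conditions are necessary by Theorem 4.5.

Conversely, suppose they hold, and put $a_k=r_k-k$. Then $a_n=n$ and $a_{k+1}-a_k\in\{0,1\}$, so $k\le a_k\le n$. Let $s=a_1$. For $1\le t\le n$ define
$$f(t)=\min\{k:a_k\ge t\},\qquad c_t=t+1-f(t).$$
We have $f(t)\le t$ for all $t$, and $f(t)=1$ for $t\le s$. For $s\le t<n$ we have $a_{f(t)}=t$, so $f(t+1)>f(t)$. Hence $c_t=t$ for $t\le s$, and
$$s=c_s\ge c_{s+1}\ge\dots\ge c_n\ge1 .$$

Take an independent set $\{v_1,\dots,v_s\}$ and a clique $\{v_{s+1},\dots,v_n\}$. For $t>s$, join $v_t$ to those $v_i$ with $c_t\le i\le s$. Finally, attach a leaf to every $v_i$. The resulting graph $G$ is chordal, and $\nu(G)=n$.

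We claim that the maximum of $\kappa(M)$ over matchings with $t$ edges is $c_t$. The pendant edges at $v_1,\dots,v_t$ attain this value. For $t\le s$ the upper bound is clear.

For $t>s$, a matching $M$ with $t$ edges covers at least $t$ of the $v_i$. So it covers some $v_h$ with $h\ge t$. Every component of $G[V(M)]$ not containing $v_h$ contains some $v_i$ with $i<c_h$. Hence $\kappa(M)\le c_h\le c_t$, proving the claim.

So $G$ has a $k$-admissible matching with $t$ edges if and only if $t-c_t\le k-1$. This is equivalent to $f(t)\le k$, that is, to $t\le a_k$. Thus $\operatorname{aim}(G,k)=a_k$, and Theorem C gives $\rho_k(G)=r_k$. ∎

## 7. Bounded and ordinary powers

Let $I=I(G)$ and $\mathbf c\in\mathbb N^V$. The *bounded power* $(I^k)_{\mathbf c}$ of [HS] is generated by the monomials $x^{\mathbf b}\in I^k$ with $\mathbf b\le\mathbf c$.

**Corollary 7.1.** *If $k\ge1$ and $(I^{k+1})_{\mathbf c}\ne0$, then*
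$$\operatorname{reg}(I^{k+1})_{\mathbf c}-\operatorname{reg}(I^k)_{\mathbf c}\in\{1,2\}.$$

*Proof.* Let $G^{\mathbf c}$ be the parallelization of $G$, as in [MMV]. It has $c_v$ copies of each vertex $v$, and two copies are adjacent when their originals are. By Theorem A, it suffices to show $\operatorname{reg}(I^k)_{\mathbf c}=\rho_k(G^{\mathbf c})$ for all $k$.

A set containing $b_v$ copies of each $v$ has matching number at least $k$ if and only if $x^{\mathbf b}\in I^k$. Let $T$ contain $t_v$ copies of $v$, and let $\sigma=\{v:t_v>0\}$. Then
$$C(\mathcal J_k(T))=\bigoplus_{x^{\mathbf b}\in I^k}\ \bigotimes_{v}\Lambda^{b_v}K^{t_v}.$$
The differential is multiplication by $\sum_{v\in\sigma}\ell_v$, where $\ell_v$ is the sum of the basis vectors of $K^{t_v}$.

For $v\in\sigma$, choose a new basis of $K^{t_v}$ containing $\ell_v$. The complex then splits according to which of the other basis vectors occur. Suppose $a_v\le t_v-1$ of them occur at $v$. The corresponding summand is
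$$C\Big(\Big\{F\subseteq\sigma:\ x^{\mathbf a}\prod_{v\in F}x_v\in I^k\Big\}\Big),$$
with degrees raised by $|\mathbf a|$. This is the Koszul complex of $I^k$ in multidegree $\mathbf d=\mathbf a+\mathbf 1_\sigma$, with homological degree $i$ placed in degree $|\mathbf d|-i$.

As $T$ and $\mathbf a$ vary, $\mathbf d$ runs over all vectors with $\mathbf 0\le\mathbf d\le\mathbf c$. By (3),
$$\rho_k(G^{\mathbf c})=\max\{|\mathbf d|-i:\beta_{i,\mathbf d}(I^k)\neq0,\ \mathbf d\le\mathbf c\}.$$
The ideals $I^k$ and $(I^k)_{\mathbf c}$ agree in all multidegrees $\le\mathbf c$. By the Taylor resolution, $(I^k)_{\mathbf c}$ has no Betti numbers in other multidegrees. So the right side equals $\operatorname{reg}(I^k)_{\mathbf c}$. ∎

For large $\mathbf c$ and $I\ne0$, this gives $\operatorname{reg}I^{k+1}-\operatorname{reg}I^k\in\{1,2\}$. In particular $\operatorname{reg}I^k\le 2k+\operatorname{reg}I-2$, the bound conjectured by Banerjee, Beyarslan and Hà [BBH]. We claim no priority for these consequences for ordinary powers, whose regularity is the subject of the recent preprint [R].
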